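# A short proof of the $L^p$ classification of low-energy wave operators in dimensions $n\ge3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Miao and Yao determined the $L^p$ spaces on which the low-energy wave operators of $-\Delta+V$ on $\mathbb R^n$, $n\ge3$, are bounded when zero is an eigenvalue but not a resonance. They also showed that a resonance in $\mathbb R^4$ prevents $L^1$ boundedness. We give a short proof of both theorems. The main step is to solve the Lippmann–Schwinger equation in the Wiener algebra of the momentum variable. The proof uses no earlier $L^p$ estimate for wave operators. It needs only $|V|\lesssim\langle x\rangle^{-\beta}$ with $\beta>n$, in place of $\beta>n+4$ and $\beta>10$.

## 1. Introduction

Let $n\ge3$ and $H=-\Delta+V$ on $\mathbb R^n$, where $V$ is real and
$$|V(x)|\lesssim\langle x\rangle^{-\beta},\qquad \beta>n. \tag{1}$$
Let $W_\pm=\operatorname{s-lim}_{t\to\pm\infty}e^{itH}e^{it\Delta}$, and let $\mathcal E$ be the kernel of $H$ in $L^2$.

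A *resonance* is a solution of $H\psi=0$ with $\langle x\rangle^{-1}\psi\in L^2$ and $\psi\notin L^2$. By Lemma 1 this agrees with the usual definition, and there are no resonances if $n\ge5$. A *cutoff* is a real radial $\chi\in C_c^\infty(\mathbb R^n)$ equal to $1$ near $0$. An operator on $L^2$ is *bounded on $L^p$* if the $L^p$ estimate holds on $L^2\cap L^p$.

The *moments of degree $k$* of $\psi$ are the numbers $\int PV\psi\,dx$, where $P$ is a homogeneous harmonic polynomial of degree $k$. For $k=0,1,2$, let $\mathcal E_k$ consist of those $\psi\in\mathcal E$ whose moments of degree $\le k$ vanish. The proof of Lemma 1 shows that the moments of each degree converge absolutely once those of lower degree vanish.

**Theorem A.** *Assume (1) and that there is no resonance. There is $\delta>0$ such that, for every cutoff $\chi$ supported in $\{|\xi|<\delta\}$ and every $1\le p\le\infty$,*
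$$W_\pm\chi(D)\text{ is bounded on }L^p\iff\mathcal E\subset L^{p'}.$$
*Explicitly, the exact range of boundedness is as follows.*

| Case | Range |
|---|---|
| $\mathcal E\ne\mathcal E_0$ (possible only if $n\ge5$) | $1\le p<n/2$ |
| $\mathcal E=\mathcal E_0\ne\mathcal E_1$ | $1\le p<n$ |
| $\mathcal E=\mathcal E_1\ne\mathcal E_2$ | $1\le p<\infty$ |
| $\mathcal E=\mathcal E_2$ | $1\le p\le\infty$ |

**Theorem B.** *Let $n=4$, assume (1), and suppose there is a resonance. Then $W_\pm\chi(D)$ is unbounded on $L^1$ for every cutoff $\chi$, whether or not zero is also an eigenvalue.*

### Previous results

The $L^p$ theory of wave operators began with Yajima [Y1]. In the eigenvalue case, the bounds for $p<\infty$ in the table, and most of their sharpness, are in the work of Yajima [Y2, Y3, Y4] and Goldberg–Green [GG1, GG2]. The vanishing of all $\int x^\alpha V\psi$ with $|\alpha|\le2$ was shown to suffice for $p=\infty$ by Yajima [Y3] for $n=3$, and by Erdoğan–Green–LaMaster [EGL] for all $n\ge3$. The resonant case in $\mathbb R^4$ with $p>1$ is treated in [Y4].

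The complete table is due to Cheng, Miao and Yao [CMY, Theorem 1.2], for $\beta>n+4$. Theorem B is their Theorem 1.1, for $\beta>10$. I know of no other proof of either result.

### What is new

The contribution of this paper is the simpler proof, together with the weaker hypothesis $\beta>n$.

The proof of the table in [CMY] expands an inverse operator with kernel bounds on $[(n+3)/2]$ derivatives. It estimates the regular part separately for $n=3$ and $n\ge4$, using kernel bounds for functions of $H$. It imports the bounds on the singular part for $1\le p\le2$ from [GG1, GG2, Y3] and dualizes them. Finally, it shows that a correction term cannot cancel the leading obstruction.

Here all of this is replaced by one formula for the generalized eigenfunctions (Proposition 5), which rests on one estimate for the free wave kernel (Lemma 4). Since we work in a Banach algebra, no inverse is ever differentiated. The correction term becomes an invertible matrix of $L^1$ multipliers, so cancellation is automatically impossible.

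Our proof of Theorem B needs only the leading asymptotics of one scalar function. It uses neither the resolvent expansions of [EGG] nor an $L^1$ bound for the regular part.

Several ideas are borrowed.

- Wiener algebras were used in one-dimensional scattering in [GS, EKMT], and in operator-valued form for three-dimensional wave operators with regular threshold in [BS].
- Lemma 2 is a Lyapunov–Schmidt reduction in the style of [JN]. The identity in Lemma 3 goes back to [JK].
- Superposing translates of one model operator, as in §6, is a device from [Y4]. Trading a vanishing moment for a fractional power of $|\xi|$ appears in [EGL].
- The finite-rank nature of the obstruction is known from [Y4, CMY]. The test functions in §7 are essentially those of [CMY].

## 2. Standard facts and zero modes

Since $W_+f=\overline{W_-\bar f}$, we treat only $W=W_-$. We write
$$\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx,\qquad \lambda=|\xi|,\qquad e_\xi(x)=e^{ix\cdot\xi}.$$
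Fix $0<\varepsilon<\min(1,\beta-n)$. The notation $\mu=O_*(t^b)$ means $|\mu^{(k)}(t)|\lesssim_k t^{b-k}$ for all $k\ge0$.

**The free resolvent** [DLMF, Ch. 10]. The operator $R_\lambda=(-\Delta-\lambda^2-i0)^{-1}$ is convolution with $g_\lambda(|x|)$, where
$$g_\lambda(r)=\lambda^{n-2}g(\lambda r),\qquad g(t)=\tfrac i4(2\pi t)^{1-n/2}H^{(1)}_{n/2-1}(t).$$
The operator $R_0$ is convolution with $g_0(|x|)=c_0|x|^{2-n}$, $c_0>0$. We have
$$g(t)=e^{it}O_*(t^{-(n-1)/2})\qquad(t\ge\tfrac12), \tag{2}$$
$$g(t)=c_0t^{2-n}+c_1t^{4-n}+c_2\log t+c_3+m(t),\qquad m(t)=O_*(t^{5-n})\ \text{ for }t\le2. \tag{3}$$
Here $c_2=-1/(8\pi^2)$ if $n=4$ and $c_2=0$ otherwise, while $c_3=0$ unless $n=3$. Formula (3) defines $m(t)$ for all $t$. The same size bounds hold on the positive imaginary axis, and $g_{i\kappa}$ is the kernel of $(-\Delta+\kappa^2)^{-1}$.

**Stationary scattering theory** [A; Yf, Ch. 6]. Let $\xi\ne0$, and let $s>1/2$ be close to $1/2$. The Lippmann–Schwinger equation
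$$(1+R_\lambda V)\phi_\xi=e_\xi \tag{4}$$
has exactly one solution with $\langle x\rangle^sV\phi_\xi\in L^2$. By (1), any bounded solution is this one. Moreover,
$$Wf(x)=(2\pi)^{-n}\int\phi_\xi(x)\hat f(\xi)\,d\xi\qquad\text{if }\hat f\in C_c^\infty(\mathbb R^n\setminus\{0\}). \tag{5}$$
These facts concern positive energies only.

**Zero modes.** Put $T=1+R_0V$ and $\mathcal N=\{\psi\in L^\infty:T\psi=0\}$.

**Lemma 1.**

(a) *$\mathcal N$ is the space of solutions of $H\psi=0$ with $\langle x\rangle^{-1}\psi\in L^2$. Its elements satisfy $|\psi|\lesssim\langle x\rangle^{2-n}$.*

(b) *For $\psi\in\mathcal N$, let $k(\psi)$ be the least degree $k\le2$ of a nonzero moment, with $k(\psi)=3$ if there is none. Then $\psi\in L^{p'}$ if and only if $n/p>2-k(\psi)$.*

*In particular, $\mathcal E=\mathcal N$ if $n\ge5$, and $\mathcal E=\{\psi\in\mathcal N:\int V\psi=0\}$ if $n=3,4$.*

*Proof.* (a) If $\psi\in\mathcal N$, then $H\psi=0$ and $|\psi|\lesssim R_0|V|\lesssim\langle x\rangle^{2-n}$.

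Conversely, let $H\psi=0$ and $\langle x\rangle^{-1}\psi\in L^2$. The interior elliptic estimate $|\psi(x)|\lesssim\|\psi\|_{L^2(B(x,1))}$ gives $|\psi|\lesssim\langle x\rangle$. As $\beta-1>2$, the function $R_0V\psi$ is bounded and tends to $0$ at infinity. Thus $T\psi$ is harmonic, and its mean over $B(x,R)$ is $O(R^{1-n/2})+o(1)$ as $R\to\infty$. Hence $T\psi=0$ and $\psi$ is bounded.

(b) Let $k\le2$. Suppose that the moments of degree $<k$ vanish and that $|\psi|\lesssim\langle x\rangle^{2-n-k}$. This holds for $k=0$. Then $|V\psi|\lesssim\langle z\rangle^{-s}$ with $s=\beta+n-2+k>n+k+1$.

For $x=r\omega$ with $|\omega|=1$, and $|z|\le r/2$, Taylor's formula gives
$$|x-z|^{2-n}=\sum_{j\le k}r^{2-n-j}P_j(\omega,z)+O(r^{1-n-k}|z|^{k+1}),$$
where
$$P_0=1,\qquad P_1=(n-2)\,\omega\cdot z,\qquad P_2=\tfrac{n-2}2\big(n(\omega\cdot z)^2-|z|^2\big).$$
As $\omega$ varies, the $P_j(\omega,\cdot)$ span the homogeneous harmonic polynomials of degree $j$.

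Integrate against $V\psi$. By scaling, the region $|z|>r/2$ contributes $O(r^{2-s})$, both for the kernel and for each Taylor term. Therefore
$$\psi(r\omega)=-c_0r^{2-n-k}\int P_k(\omega,z)V(z)\psi(z)\,dz+O(r^{1-n-k}).$$
If the moments of degree $k$ vanish, our supposition holds for $k+1$. Otherwise $|\psi|\gtrsim r^{2-n-k}$ for large $r$ in an open cone. Hence $\psi\in L^{p'}$ if and only if $p'(n-2+k(\psi))>n$, which is the stated condition. ∎

Lemma 1 shows that the table in Theorem A is equivalent to the criterion $\mathcal E\subset L^{p'}$.

## 3. Reduction to a finite linear system

The operators $R_\lambda V$, $\lambda\ge0$, are symmetric for the bilinear form $[u,w]=\int Vuw\,dx$ on $L^\infty$.

The operator $R_0V$ is compact on $L^\infty$, since it maps the unit ball to uniformly Lipschitz functions dominated by $C\langle x\rangle^{2-n}$. So $\mathcal N$ has a finite real basis $(\psi_j)$. Put $F_j=V\psi_j$. By Lemma 1, $F_j$ is bounded and $\langle x\rangle^{1+\varepsilon}F_j\in L^1$.

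The form is nondegenerate on $\mathcal N$, because for $0\ne\psi\in\mathcal N$,
$$[\psi,\bar\psi]=-(2\pi)^{-n}\int|\zeta|^{-2}|\widehat{V\psi}(\zeta)|^2\,d\zeta<0.$$
Let $\Pi$ be the projection of $L^\infty$ onto $\mathcal N$ defined by $[\Pi u,\psi_i]=[u,\psi_i]$ for all $i$.

By symmetry, $[Tu,\psi_i]=0$. If $(T+\Pi)u=0$, pairing with the $\psi_i$ gives $\Pi u=0$. Then $Tu=0$, so $u=\Pi u=0$. By the Fredholm alternative, $J=(T+\Pi)^{-1}$ exists on $L^\infty$.

Put $S=(R_\lambda-R_0)V$. For $\lambda\le1$, (2) and (3) give $|g_\lambda(r)-g_0(r)|\lesssim\lambda(1+r^{3-n})$, so $\|S\|_{L^\infty\to L^\infty}\lesssim\lambda$. For small $\lambda>0$ define
$$B=(T+\Pi+S)^{-1}=\sum_{k\ge0}(-JS)^kJ, \tag{6}$$
$$\rho_j=\lambda^{-2}S\psi_j,\qquad \Gamma_{ij}=[\rho_j,\psi_i]-[BS\psi_j,\rho_i].$$

**Lemma 2.** *If the numbers $\alpha_j$ satisfy*
$$\sum_j\Gamma_{ij}\alpha_j=\lambda^{-2}[e_\xi,\psi_i]-[Be_\xi,\rho_i]\qquad\text{for all }i, \tag{7}$$
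*then*
$$\phi_\xi=Be_\xi+\sum_j\alpha_j(\psi_j-BS\psi_j). \tag{8}$$

*Proof.* Let $w=Be_\xi-\sum\alpha_jBS\psi_j$, so that $(T+\Pi+S)w=e_\xi-\sum\alpha_jS\psi_j$. Pair with $\psi_i$ and use $[Sw,\psi_i]=\lambda^2[w,\rho_i]$. This gives
$$[w,\psi_i]=[e_\xi,\psi_i]-\lambda^2[w,\rho_i]-\lambda^2\sum_j\alpha_j[\rho_j,\psi_i],$$
which is zero by (7). So $\Pi w=0$, and $(T+S)(w+\sum\alpha_j\psi_j)=e_\xi$. This is (4). ∎

Put $\gamma(x)=c_1|x|^{4-n}+c_2\log|x|$. By (3),
$$\rho_j(x)=\Big(c_2\log\lambda+\frac{c_3}\lambda\Big)\int F_j+(\gamma*F_j)(x)+\int\lambda^{n-4}m(\lambda|x-z|)F_j(z)\,dz. \tag{9}$$
In every dimension, the first term vanishes when $\psi_j\in\mathcal E$.

**Lemma 3.** *If $\psi_i,\psi_j\in\mathcal E$, then $\gamma*F_j$ is bounded and continuous, and $[\gamma*F_j,\psi_i]=\int\psi_i\psi_j$.*

*Proof.* For $n\ge5$ we have $\gamma\in L^1+L^\infty$. For $n=3,4$, $\gamma$ is an integrable function plus a Lipschitz function, and $\int F_j=0$. This gives the first claim.

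For the second, use (9) with $\lambda=i\kappa$. Since $g(it)$ decays exponentially, $|m(it)|\lesssim t^{4-n+\varepsilon}$ for all $t>0$. So the last term of (9) contributes $O(\kappa^\varepsilon)$ to $[\rho_j,\psi_i]$. On the other hand, $\hat F_j=-|\zeta|^2\hat\psi_j$, and Plancherel's theorem gives
$$[\rho_j,\psi_i]=(2\pi)^{-n}\int\frac{|\zeta|^2}{|\zeta|^2+\kappa^2}\,\hat\psi_j\,\overline{\hat\psi_i}\,d\zeta .$$
Let $\kappa\to0$. ∎

## 4. The Wiener algebra

Write $\|a\|_{\mathcal F}=\|\check a\|_{L^1}$. This norm is submultiplicative. It is invariant under dilations and under multiplication by $e^{ix\cdot\xi}$, and it bounds the norm of $a(D)$ on every $L^p$.

For $0<\delta\le1$, let $\mathcal A$ be the algebra of restrictions to $\{0<|\xi|<\delta\}$ of functions with $\|a\|_{\mathcal F}<\infty$, with the quotient norm. It is a commutative Banach algebra with unit. By dilation, $\|1\|_{\mathcal A}$ does not depend on $\delta$. Implicit constants are independent of $\delta$ until $\delta$ is fixed in §5.

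Choose $\theta\in C_c^\infty((\frac12,2))$ so that the functions $\theta_h(\xi)=\theta(\lambda/h)$ satisfy $\sum_h\theta_h^2=1$ for $\xi\ne0$. Here and below $h$ runs over $2^{\mathbb Z}$. Then
$$\|a\|_{\mathcal A}\lesssim\sum_{h<2\delta}\|\theta_ha\|_{\mathcal F}. \tag{10}$$
For example, $\lambda^s\in\mathcal A$ for $s>0$.

We shall also use the inequality
$$\|F*w\|_1\le\big\||z|F\big\|_1\,\|\nabla w\|_1\qquad\text{if }\textstyle\int F=0, \tag{11}$$
for $F,w\in L^1$ with $w$ of class $C^1$ off the origin. It follows from $\|w(\cdot-z)-w\|_1\le|z|\,\|\nabla w\|_1$.

The next lemma contains the only oscillatory integral estimate in the paper.

**Lemma 4.**

(a) *Let $a$ be smooth and supported in $[\frac12,2]$, and let $r\ge0$. With constants controlled by finitely many derivatives of $a$,*
$$\big|\big(e^{ir\lambda}a(\lambda)\big)^\vee(y)\big|\lesssim\langle r\rangle^{-\frac{n-1}2}\langle r-|y|\rangle^{-n-1},\qquad \|e^{ir\lambda}a(\lambda)\|_{\mathcal F}\lesssim\langle r\rangle^{\frac{n-1}2}.$$

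(b) *Suppose $\mu=O_*(t^b)$ for $t\le2$, and $\mu=O_*(1)+e^{it}O_*(t^{-(n-1)/2})$ for $t\ge\frac12$. Then for fixed $s\in\mathbb R$ and all $h$ and $r>0$,*
$$\|\theta_h\lambda^s\mu(\lambda r)\|_{\mathcal F}\lesssim h^s\big(\min(1,hr)\big)^b.$$

(c) *The operators $K_hf(x)=(2\pi)^{-n}\int g_\lambda(|x|)\,\theta_h(\xi)\hat f(\xi)\,d\xi$ satisfy*
$$\|K_hf\|_1\lesssim h^{n-2}\|f\|_1,\qquad\|\nabla K_hf\|_1\lesssim h^{n-1}\|f\|_1.$$

*Proof.* (a) The standard Bessel asymptotics give
$$\int_{S^{n-1}}e^{i\omega\cdot y}d\omega=\sum_\pm e^{\pm i|y|}s_\pm(|y|),\qquad |s_\pm^{(k)}(t)|\lesssim_k\langle t\rangle^{-\frac{n-1}2-k}.$$
So the inverse Fourier transform is a constant times
$$\sum_\pm\int e^{i\lambda(r\pm|y|)}a(\lambda)\lambda^{n-1}s_\pm(\lambda|y|)\,d\lambda.$$
Integration by parts bounds this by $C_N\langle y\rangle^{-(n-1)/2}\langle r-|y|\rangle^{-N}$ for every $N$. Since $\langle r\rangle\lesssim\langle y\rangle\langle r-|y|\rangle$, the first estimate follows. Integrating it in $y$ gives the second.

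(b) By dilation we may take $h=1$. If $r\le1$, all $\lambda$-derivatives of $\theta(\lambda)\lambda^s\mu(\lambda r)$ are $O(r^b)$, and we use (a) with no oscillating factor. If $r\ge1$, the function equals
$$a_0(\lambda)+r^{-(n-1)/2}e^{ir\lambda}a_1(\lambda),$$
where $a_0,a_1$ and their derivatives are bounded uniformly in $r$. Apply (a) to each term.

(c) By dilation we may take $h=1$. With $r=|x|$, the kernels of $K_1$ and $\nabla K_1$ are
$$\big(\theta\lambda^{n-2}g(\lambda r)\big)^\vee(-y)\qquad\text{and}\qquad\frac xr\,\big(\theta\lambda^{n-1}g'(\lambda r)\big)^\vee(-y).$$
Both $g$ and $g'$ are $O_*(t^{1-n})$ for $t\le2$ and have the form (2) for $t\ge\frac12$. By (a), both kernels are $O\big(|x|^{1-n}\langle|x|-|y|\rangle^{-n-1}\big)$. The integral of this bound in $x$ is bounded uniformly in $y$. ∎

## 5. The generalized eigenfunctions

Assume that there is no resonance. Take $\psi_1,\dots,\psi_d$ to be a real orthonormal basis of $\mathcal N=\mathcal E$. Put $\sigma=\frac12$ if $n=3,4$, and $\sigma=0$ if $n\ge5$.

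Let $\mathcal Y$ be the Banach space of bounded continuous maps $x\mapsto u(x,\cdot)$ from $\mathbb R^n$ to $\mathcal A$. It is an $\mathcal A$-module. It contains $e_\xi(x)$, because translations act isometrically and continuously on $L^1$.

**Proposition 5.** *For small $\delta$ there are $u\in\mathcal Y$ and an invertible $d\times d$ matrix $M$ over $\mathcal A$ such that, for $0<|\xi|<\delta$,*
$$\phi_\xi(x)=u(x,\xi)+\sum_ja_j(\xi)\psi_j(x),\qquad a_j(\xi)=\sum_kM_{jk}(\xi)\,\hat\psi_k(-\xi). \tag{12}$$
*Moreover, $\lambda^{2-\sigma}a_j\in\mathcal A$.*

*Proof.* We read §3 with scalars in $\mathcal A$. The $\mathcal A$-valued kernels below are continuous in $r>0$, since their dyadic series converge locally uniformly. All integrals are Bochner integrals, and they commute with evaluation at $\xi$.

*Step 1: $\|S\|_{\mathcal Y\to\mathcal Y}\lesssim\delta$ and $\|B\|_{\mathcal Y\to\mathcal Y}\lesssim1$.*

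Apply Lemma 4(b) to $\mu=g-c_0t^{2-n}$, with $b=3-n$ and $s=n-2$. By (10),
$$\|g_\lambda(r)-g_0(r)\|_{\mathcal A}\lesssim\sum_{h<2\delta}(h^{n-2}+hr^{3-n})\lesssim\delta(1+r^{3-n}).$$
Since $V\in L^1\cap L^\infty$, this gives the bound on $S$.

The operator $Q=R_0V+\Pi$ has a kernel for which $x\mapsto Q(x,\cdot)\in L^1$ is bounded and continuous. So $Q$ is the adjoint of an operator on $L^1$, and hence $J=(1+Q)^{-1}$ is the adjoint of a bounded operator $J'$ on $L^1$. Now $J=1-QJ$, and $QJ$ has the kernel $J'Q(x,\cdot)$, which is of the same kind. Thus $J$ acts on $\mathcal Y$ with a bound independent of $\delta$. The series (6) therefore converges on $\mathcal Y$ for small $\delta$.

*Step 2: we have*
$$\|\rho_j(x)-(\gamma*F_j)(x)\|_{\mathcal A}\lesssim\delta^\varepsilon\langle x\rangle^\varepsilon,\qquad\lambda^\sigma\rho_j\in\mathcal Y,\qquad\lambda^{2-\sigma}\hat\psi_j\in\mathcal A. \tag{13}$$

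By (9) and Lemma 3, the first two claims concern only the last term of (9). For the third, recall that $\lambda^2\hat\psi_j=-\hat F_j$.

Let $n\ge5$. Lemma 4(b) with $\mu=m$ and $b=5-n$, together with (10), gives
$$\|\lambda^{n-4}m(\lambda r)\|_{\mathcal A}\lesssim\delta(1+r^{5-n}).$$
Since $F_j\in L^1\cap L^\infty$, all three claims follow.

Let $n=3,4$. Since $\int F_j=0$, the last term of (9) equals
$$\int F_j(z)\int_{|x|}^{|x-z|}\lambda^{n-3}m'(\lambda r)\,dr\,dz.$$
Lemma 4(b) with $\mu=m'$ and $b=4-n$ gives $\|\theta_h\lambda^{n-3}m'(\lambda r)\|_{\mathcal F}\lesssim\min(1,h\langle r\rangle)$ for $h<2$. By (10),
$$\|\lambda^{n-3}m'(\lambda r)\|_{\mathcal A}\lesssim\delta^\varepsilon\langle r\rangle^\varepsilon,\qquad\|\lambda^{1/2}\lambda^{n-3}m'(\lambda r)\|_{\mathcal A}\lesssim1.$$
The inner interval has length at most $|z|$, and on it $\langle r\rangle\lesssim\langle x\rangle\langle z\rangle$. Since $\langle z\rangle^{1+\varepsilon}F_j\in L^1$, the first two claims follow. Finally, (11) gives $\|\theta_h\lambda^{-1/2}\hat F_j\|_{\mathcal F}\lesssim h^{1/2}$, and (10) gives the third.

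*Step 3: solving (7).*

Since $\langle x\rangle^\varepsilon V\in L^1$, (13) gives $\|[w,\rho_i]\|_{\mathcal A}\lesssim\|w\|_{\mathcal Y}$ for $w\in\mathcal Y$. Hence Step 1, Step 2 and Lemma 3 show that
$$\Gamma=I+O(\delta^\varepsilon)$$
as a matrix over $\mathcal A$. Fix $\delta$ so small that $\Gamma$ is invertible, and put $M=-\Gamma^{-1}$.

We have $\lambda^{-2}[e_\xi,\psi_i]=-\hat\psi_i(-\xi)$ and $[Be_\xi,\rho_i]\in\mathcal A$. So, with $a_j$ as in (12), the solution of (7) satisfies $\alpha_j-a_j\in\mathcal A$. By (13), both $\lambda^{2-\sigma}a_j$ and $\lambda^{2-\sigma}\alpha_j$ lie in $\mathcal A$. Formula (8) now gives (12) with
$$u=Be_\xi+\sum_j(\alpha_j-a_j)\psi_j-\sum_j(\lambda^{2-\sigma}\alpha_j)\,B(\lambda^\sigma\rho_j)\in\mathcal Y.\qquad∎$$

## 6. Proof of Theorem A

Take $\delta$ from Proposition 5. Since $\chi$ is supported in $\{|\xi|<\delta\}$, we have $\|\chi a\|_{\mathcal F}\le\|\chi\|_{\mathcal F}\|a\|_{\mathcal A}$ for $a\in\mathcal A$.

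**The range $1\le p\le2$.** Here $\mathcal E\subset L^2\cap L^\infty\subset L^{p'}$, so we must prove boundedness. As $W$ is an isometry of $L^2$, it suffices by interpolation to treat $p=1$.

Let $f$ be a Schwartz function. By (4), $e_\xi-\phi_\xi=R_\lambda V\phi_\xi$. Insert (12) on the right and use (5) to get
$$(1-W)(\theta_h^2\chi)(D)f=\int V(z)\,(K_hf_{h,z})(\cdot-z)\,dz+\sum_jF_j*K_hf_{h,j},$$
where
$$f_{h,z}=\big(\theta_h\chi\,u(z,\cdot)\big)(D)f,\qquad f_{h,j}=(\theta_h\chi a_j)(D)f.$$
Proposition 5 gives $\|f_{h,z}\|_1\lesssim\|f\|_1$ uniformly in $z$, and $\|f_{h,j}\|_1\lesssim h^{\sigma-2}\|f\|_1$. Lemma 4(c) then bounds the $L^1$ norms as follows.

- The integral is $O(h^{n-2})\|f\|_1$.
- If $n\ge5$, the sum is $O(h^{n-2}h^{-2})\|f\|_1$.
- If $n=3,4$, the sum is $O(h^{n-1}h^{-3/2})\|f\|_1$, by (11).

Each bound is $O(h^{1/2})\|f\|_1$. Sum over $h<2\delta$. The left sides sum in $L^2$ to $(1-W)\chi(D)f$, so $\|W\chi(D)f\|_1\lesssim\|f\|_1$. By density this holds for all $f\in L^1\cap L^2$.

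**The range $2\le p\le\infty$.** By (5) and (12),
$$W\chi(D)f(x)=\int U(x,y)f(y)\,dy+\sum_j\psi_j(x)\int q_j(y)f(y)\,dy, \tag{14}$$
where
$$U(x,y)=\big(\chi\,u(x,\cdot)\big)^\vee(-y),\qquad q_j=\sum_kM_{jk}(-D)\chi(D)\psi_k.$$
The functions $U(x,\cdot)$ are bounded in $L^1\cap L^2$ uniformly in $x$, and $q_j\in L^2$. So (14) extends by density to all $f\in L^2$.

The operator with kernel $U$ is bounded on $L^\infty$. By (14) it is also bounded on $L^2$, hence on $L^p$. Thus $W\chi(D)$ is bounded on $L^p$ exactly when the finite-rank term in (14) is.

The $\psi_j$ lie in $L^p$ and are linearly independent. So the finite-rank term is bounded exactly when each functional $f\mapsto\int q_jf$ is bounded in the $L^p$ norm. This means that every $q_j$ lies in $L^{p'}$, also when $p=\infty$.

The entries of $M$ and of $M^{-1}$ are restrictions of Fourier transforms of $L^1$ functions. Hence all $q_j$ lie in $L^{p'}$ if and only if all $\chi(D)\psi_k$ do.

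Finally, $\|(1-\chi)\lambda^{-2}\|_{\mathcal F}\lesssim\sum_{h\gtrsim1}h^{-2}<\infty$, and therefore
$$\psi_k-\chi(D)\psi_k=-\big((1-\chi)\lambda^{-2}\big)(D)F_k\in L^1\cap L^\infty.$$
So $\chi(D)\psi_k\in L^{p'}$ if and only if $\psi_k\in L^{p'}$. This proves the criterion $\mathcal E\subset L^{p'}$, and Lemma 1 gives the table. ∎

When $\mathcal E\subset L^1$, formula (14) also defines a bounded extension to all of $L^\infty$.

## 7. Proof of Theorem B

This section uses only §§2–3. Let $n=4$. By Lemma 1, $\mathcal N$ has a real basis $\psi_0,\psi_1,\dots,\psi_d$, where $[\psi_0,1]=1$ and $\psi_1,\dots,\psi_d$ is an orthonormal basis of $\mathcal E$. We allow $d=0$. Note that $[\psi_j,1]=0$ for $j\ge1$.

*Step 1: the asymptotics of $[\phi_\xi,1]$ as $\xi\to0$.*

Put $L=c_2\log\lambda=(8\pi^2)^{-1}\log(1/\lambda)$. By (2) and (3), $|m(t)|\lesssim t^\varepsilon$ for all $t>0$. So (9) gives
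$$\rho_j=L\delta_{j0}+\gamma*F_j+O(\lambda^\varepsilon\langle x\rangle^\varepsilon),\qquad\gamma*F_j=O(\langle x\rangle^\varepsilon).$$
Since $\|S\|\lesssim\lambda$ and $\|B\|\lesssim1$ on $L^\infty$, it follows that
$$\Gamma_{ij}=L\delta_{i0}\delta_{j0}+[\gamma*F_j,\psi_i]+o(1).$$
The right side of (7) is $\lambda^{-2}(\delta_{i0}+o(1))$.

Divide column $0$ of $\Gamma$ by $L$. By Lemma 3, the resulting matrix converges to one of the form $\left(\begin{smallmatrix}1&*\\0&I\end{smallmatrix}\right)$. Hence (7) is solvable for small $\xi$, and
$$\lambda^2(L\alpha_0,\alpha_1,\dots,\alpha_d)\to(1,0,\dots,0).$$
By (8), $\|\phi_\xi\|_\infty\lesssim\lambda^{-2}$ and
$$[\phi_\xi,1]=\alpha_0+O(\lambda^{-1})=\frac{8\pi^2+o(1)}{\lambda^2\log(1/\lambda)}. \tag{15}$$

*Step 2: a formula for $\int Wf$.*

Let $\hat f\in C_c^\infty$ be supported in a small punctured ball, and suppose $Wf\in L^1$. We claim that
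$$\int Wf\,dx=(2\pi)^{-4}\int\lambda^{-2}[\phi_\xi,1]\,\hat f(\xi)\,d\xi. \tag{16}$$

Choose $w$ with $w(0)=1$ and $\hat w\in C_c^\infty$, and put $w_R=w(\cdot/R)$. For $\xi\in\operatorname{supp}\hat f$ and large $R$, the Schwartz function
$$v_R(x)=(2\pi)^{-4}\int\frac{e^{ix\cdot\zeta/R}\,\hat w(\zeta)}{\lambda^2-|\zeta|^2/R^2}\,d\zeta$$
solves $(\Delta+\lambda^2)v_R=w_R$. It is bounded uniformly in $x$, $\xi$ and $R$, and it tends pointwise to $\lambda^{-2}$.

Since $(\Delta+\lambda^2)\phi_\xi=V\phi_\xi$, we have $\int\phi_\xi w_R\,dx=[\phi_\xi,v_R]$. Integrate (5) against $w_R$ and let $R\to\infty$. Dominated convergence gives (16).

*Step 3: test functions.*

Let $\eta$ be a radially nonincreasing cutoff. Take its support so small that, on it, $\chi=1$ and the $o(1)$ in (15) has modulus at most $1$. For $k\ge1$ define $f_k$ by
$$\hat f_k(\xi)=\eta(\xi)-\eta(k\xi)\ge0.$$
Then $\chi(D)f_k=f_k$ and $\|f_k\|_1\le2\|\check\eta\|_1$. If $W\chi(D)$ were bounded on $L^1$, (15) and (16) would give
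$$1\gtrsim\operatorname{Re}\int Wf_k\,dx\gtrsim\int_{\mathbb R^4}\frac{\eta(\xi)-\eta(k\xi)}{|\xi|^4\log(1/|\xi|)}\,d\xi.$$
The right side tends to infinity with $k$, a contradiction. ∎

**Remark.** As in [CMY], the theorems concern low energies. Since $\chi(D)$ is bounded on every $L^p$, all the unboundedness statements hold for $W_\pm$ themselves. The boundedness statements extend to $W_\pm$ whenever the high-energy part $W_\pm(1-\chi(D))$ is bounded.
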